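\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\uk}{\underline{k}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\AAinf}{\mathbb{A}_{\mathrm{inf}}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\hLot}{\mathbin{\widehat{\otimes}}^{\mathbb{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
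\newtheorem*{remark}{Remark}

\title[log de Rham--Witt via Kummer cocycles]{Logarithmic de Rham--Witt complexes and $A_{\mathrm{inf}}$-cohomology via Kummer cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Yao's main theorems on the saturated log de Rham--Witt complex: it exists, it agrees with the complexes of Hyodo--Kato and Matsuue, and it computes the crystalline specialization of $\Ainf$-cohomology for generalized semistable formal schemes. The last comparison is induced by a map of differential graded rings which sends Kummer classes to logarithmic forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Yao \cite{Y} extended the saturated de Rham--Witt complex of Bhatt--Lurie--Mathew \cite{BLM} to log schemes. He used it to reprove the log crystalline comparison for $\Ainf$-cohomology, a theorem of \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}. The purpose of this paper is to give a simpler proof of that comparison, together with the two theorems on which Yao's formulation rests.

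\subsection{Main results}
Let $k$ be a perfect field of characteristic $p$ and $W=W(k)$. Let $\uk=(k,N)$ be a pre-log structure on $k$, and let $W(\uk)$ be its Teichm\"uller lift. For a strict Dieudonn\'e algebra $A$, put $\bar A=A^0/VA^0$. The following are Theorems 2, 3 and 4 of \cite{Y}.

\begin{mainthm}\label{A}
The functor $(A,L)\mapsto(\bar A,L)$, from strict $p$-compatible log Dieudonn\'e algebras over $W(\uk)$ to pre-log $\uk$-algebras, has a left adjoint $(R,P)\mapsto\mW\omega_{(R,P)}$. On a quasi-coherent log scheme $X$ over $\uk$ there is a unique \'etale sheaf $\mW\omega_X$ of log Dieudonn\'e algebras, with monoid $\mM_X$, whose Dieudonn\'e algebra of sections on each affine chart $(R,P)$ is naturally $\mW\omega_{(R,P)}$.
\end{mainthm}

\begin{mainthm}\label{B}
Suppose that $N$ and $X$ are fine and that $X$ is log smooth of Cartier type over $\uk$. Then $\mW\omega_X$ is naturally isomorphic to Matsuue's complex $W\Lambda_X$ and to the Hyodo--Kato complex $W^{\mathrm{HK}}\omega_X$, and it computes $R\Gamma_{\text{log-cris}}(X/W(\uk))$. These identifications respect Frobenius.
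\end{mainthm}

Now let $k$ be algebraically closed, let $C$ be the completed algebraic closure of $W[1/p]$, and take $N=\mO_C\setminus\{0\}$. Let $\vartheta:\Ainf=W(\mO_C^\flat)\to W$ be the canonical map.

\begin{mainthm}\label{C}
Let $\fX$ be a generalized semistable formal scheme over $\mO_C$ (\S\ref{ss:setup}). There is a natural Frobenius compatible isomorphism
\[ A\Omega_{\fX}\hLot_{\Ainf}W\;\cong\;\mW\omega_{\fX_k} \]
in $D(\fX_{\text{\'et}},W)$. For $\fX$ quasi-compact and quasi-separated, it induces
\[ R\Gamma_{\Ainf}(\fX)\hLot_{\Ainf}W\;\cong\;R\Gamma_{\text{log-cris}}(\fX_k/W(\uk)). \]
\end{mainthm}

\begin{remark}
The tensor products are derived $p$-completed, as in the precise statement \cite[Theorem 7.1]{Y}. The finiteness hypothesis for the second assertion is implicit there, and it is needed: the assertion fails for an infinite disjoint union of points. Yao specializes along $\sigma^{-1}\vartheta$, where $\sigma$ is the Frobenius of $W$. This gives the same complex with the same Frobenius, and only twists the action of $W$.
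\end{remark}

\subsection{The construction}
We obtain $\mW\omega_{(R,P)}$ from the non-logarithmic complex by adjoining forms $\delta(m)$, for $m\in P$, subject to $d[m]=[m]\delta(m)$. The resulting universal property can be stated without a chart, so gluing is formal. A Frobenius lift gives a second presentation, and Theorem \ref{B} then follows from the Cartier isomorphism.

\subsection{Log crystalline comparison of $\Ainf$-cohomology}
The earlier proofs of Theorem \ref{C} pass through another comparison theorem. In \cite{CK} it is deduced from a comparison over $A_{\mathrm{cris}}$. Koshikawa \cite{Ko}, Diao--Yao \cite{DY} and Diao--Duan--Yao \cite{DDY} use log prismatic or log $q$-crystalline cohomology. Aoki \cite{Ao} indicates a route through log cotangent complexes and relative de Rham--Witt complexes over $\mO_C$. These papers prove a good deal more than Theorem \ref{C}, and we do not recover their other results.

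The proof closest to ours is Yao's, which follows \cite[\S10]{BLM}. From these two sources we take the idea of replacing the specialization of $A\Omega$ by a strict Dieudonn\'e algebra. Yao produces this algebra from the semistable Hodge--Tate comparison and the classification of fixed points of $L\eta_p$ in the derived $\infty$-category. He then builds log data in coordinates, and removes the dependence on coordinates by Lorenzon's theorem on logarithmic Hodge--Witt sheaves.

We use none of these three results. For a small affine $\Spf R$, extract $p$-power roots of all $m\in R\cap R[1/p]^\times$. This gives a perfectoid ring $S$, a group $G$, elements $m^\flat\in S^\flat$ and Kummer characters $c_m:G\to\Z_p$. The d\'ecalage of the cochain algebra $C^*(G,W(S^\flat))$, specialized to $W$, is already a Dieudonn\'e complex, so we can strictify it directly. The outcome is a map of differential graded rings
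\begin{equation}\label{eq:intro}
H^*\big(G,W(S^\flat)/\mu\big)\longrightarrow\mW\omega_{R_k},\qquad [m^\flat]\mapsto[m],\quad c_m\mapsto\delta(m),
\end{equation}
where the source carries the Bockstein differential. The source represents $A\Omega/\mu$, and \eqref{eq:intro} is the comparison map. The log data are thus visible without coordinates.

Covers of this kind come from \cite[\S12]{BMS}. Kummer classes play the role of logarithmic forms in \cite[\S11]{BMS} and \cite{CDN}. Other borrowed arguments are credited where they occur.

\subsection{Outline of the paper}
Section \ref{s:BLM} recalls the non-logarithmic theory. Sections \ref{s:construction} and \ref{s:comparison} prove Theorems \ref{A} and \ref{B}. Section \ref{s:Ainf} derives from almost purity the local description of $A\Omega$, which \cite{Y} quotes from \cite{CK}. Section \ref{s:specialization} proves Theorem \ref{C}. No result of \cite{Y} is assumed, and neither is any comparison theorem for $A\Omega$, even in the smooth case.

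\subsection{Conventions}
We write $W_n=W/p^n$. In a cdga, elements of odd degree have square zero. A dg ring is associative and lies in degrees $\ge0$, but need not be commutative. A \emph{$p$-equivalence} is a map of $p$-torsion free complexes which is a quasi-isomorphism modulo $p$, and hence modulo every $p^n$.

\section{Saturated de Rham--Witt complexes}\label{s:BLM}

A \emph{Dieudonn\'e complex} is a complex $E$ with a graded endomorphism $F$ such that $dF=pFd$. It is \emph{saturated} if it is $p$-torsion free and $F:E\to d^{-1}(pE)$ is bijective. One then sets $V=F^{-1}p$ and $W_nE=E/(V^nE+dV^nE)$, and calls $E$ \emph{strict} if $E=\varprojlim W_nE$. A \emph{Dieudonn\'e algebra} is a Dieudonn\'e complex which is a cdga in degrees $\ge0$, with $F$ a ring map lifting Frobenius in degree $0$. We use the following results of \cite{BLM}.

\begin{enumerate}
\item[(D1)] (\S\S2.3, 2.7, 3.5.) The inclusion of strict Dieudonn\'e complexes has a left adjoint $E\mapsto E^{\str}$. One divides by $p$-power torsion, takes the colimit of $E\to\eta_pE\to\eta_p^2E\to\cdots$, with maps $p^iF$ in degree $i$, and applies $\varprojlim W_n$. The same construction gives the left adjoint for Dieudonn\'e algebras.

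\item[(D2)] (\S\S2.2, 2.7.) If $E$ is saturated, then $F^nE=d^{-1}(p^nE)$, the map $F^n:W_nE\to H^*(E/p^n)$ is bijective, and $E/p^n\to W_nE$ is a quasi-isomorphism.

\item[(D3)] (\S\S2.4, 2.7.) The functor $(-)^{\str}$ takes $p$-equivalences to isomorphisms. If $E$ is $p$-torsion free and $F:E/p\to H^*(E/p)$ is bijective, then $E\to E^{\str}$ is a $p$-equivalence.

\item[(D4)] (\S\S2.8, 3.6, 4.1.) A strict Dieudonn\'e algebra $A$ is termwise $p$-complete, $\bar A$ is reduced, and $A^0=W(\bar A)$ compatibly with $F$. If $B$ is a $p$-torsion free ring with a Frobenius lift, every ring map $B\to\bar A$ has a unique Frobenius equivariant lift $B\to A^0$. The functor $A\mapsto\bar A$ has a left adjoint $R\mapsto\mW\Omega_R$.

\item[(D5)] (Theorems 5.3.4, 5.4.1.) Let $A$ be a strict Dieudonn\'e algebra, $f:R\to\bar A$ a map of $\mathbb F_p$-algebras, and $R'$ an \'etale $R$-algebra. Among strict Dieudonn\'e algebras $A'$ under $A$ with an $R$-algebra map $R'\to\bar A'$, there is an initial one, $A_f(R')$. The map $W_n(R)\to W_n(R')$ is \'etale, and
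\[ W_nA_f(R')=W_nA\otimes_{W_n(R)}W_n(R'). \]
In particular $A_f$ is a sheaf on the affine \'etale site of $R$, and $A_f(R)=A$.
\end{enumerate}

The construction in (D1) also applies functorially to a dg ring $E$ on which $F$ is a ring map. Indeed, $\eta_pE$ is a dg subring of $E$. In the saturated case the identities $xVy=V(Fx\cdot y)$ and $(Vy)x=V(y\cdot Fx)$ show that $V^nE+dV^nE$ is a two-sided dg ideal.

\begin{lemma}\label{teich}
Let $A$ be a strict Dieudonn\'e algebra. If $x\in A^0$ satisfies $Fx=x^p$, then $x=[\bar x]$. Moreover $Fd[a]=[a]^{p-1}d[a]$ for $a\in\bar A$.
\end{lemma}

\begin{proof}
Embed $A^0$ in $W(\bar A_{\mathrm{perf}})$. There $x=(F^{-n}x)^{p^n}\equiv[\bar x]\bmod p^{n+1}$ for every $n$. For the second claim, cancel $p$ in $pFd[a]=d([a]^p)$.
\end{proof}

\section{Saturated log de Rham--Witt complexes}\label{s:construction}

\subsection{Log algebras}
A \emph{strict $p$-compatible log Dieudonn\'e algebra} over $W(\uk)$, in the sense of \cite{Y}, consists of a strict Dieudonn\'e algebra $A$, a pre-log $W(\uk)$-algebra structure $\alpha:L\to A^0$, and a monoid map $\delta:L\to A^1$. The conditions are $F\alpha=\alpha^p$, $d\alpha=\alpha\delta$, $d\delta=0$, $F\delta=\delta$ and $\delta(N)=0$.

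By Lemma \ref{teich}, $\alpha$ is the Teichm\"uller lift of $L\to\bar A$. Since $k$ is perfect, $W\to A^0$ is the unique lift of $k\to\bar A$, and $d$ kills its image automatically. So $\delta$ is the only datum not determined by $A$ and the pre-log $\uk$-algebra $(\bar A,L)$.

\begin{definition}
Let $(R,P)$ be a pre-log $\uk$-algebra. A \emph{framing} of a strict Dieudonn\'e algebra $A$ by $(R,P)$ is a ring map $f:R\to\bar A$ and a monoid map $\delta:P\to A^1$, such that $\delta(N)=0$ and
\begin{equation}\label{eq:frame}
d[m]=[m]\,\delta(m),\qquad d\delta(m)=0,\qquad F\delta(m)=\delta(m).
\end{equation}
Here $[m]$ is the Teichm\"uller lift of the image of $m$ in $\bar A$.
\end{definition}

\begin{proposition}\label{exist}
There is an initial framed algebra $\mW\omega_{(R,P)}$. Together with the monoid $P$, it gives the left adjoint in Theorem \ref{A}.
\end{proposition}

\begin{proof}
Make $\mW\Omega_R\otimes_\Z\bigwedge^*(P^{\gp}/N^{\gp})$ a Dieudonn\'e algebra by taking $d=0$ and $F=1$ on the second factor. Write $\delta(m)$ for the class of $m$ in that factor, and put $r_m=d[m]-[m]\delta(m)$. Then
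\[ dr_m=-r_m\delta(m),\qquad Fr_m=[m]^{p-1}r_m. \]
So the quotient by the ideal generated by the $r_m$ is a Dieudonn\'e algebra. By (D4), its maps to a strict algebra $A$ are the framings of $A$. We take its strictification.

A map $(f,\psi):(R,P)\to(\bar A,L)$ gives a framing $(f,\delta\psi)$, and so a unique map $\mW\omega_{(R,P)}\to A$ compatible with $f$ and $\delta$. This map respects $\alpha$ and $W$ by the remarks above, which proves the adjunction.
\end{proof}

\subsection{Choice of charts and \'etale base change}
Let $U=(\Spec R,\mM)$ be an affine log scheme over $\uk$. A \emph{framing of $A$ by $U$} is a ring map $f:R\to\bar A$ and a map of sheaves of monoids $\delta:\mM\to A_f^1$ which kills $N$ and satisfies \eqref{eq:frame} on local sections.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $U$ has a chart $P$, and fix $f$. On $\mO^\times$, the equations \eqref{eq:frame} have the unique solution $\delta(u)=[u]^{-1}d[u]$. A solution on $P$ agrees with it wherever an element of $P$ becomes a unit. Since $\mM$ is the pushout of $P$ and $\mO^\times$ along these elements, every solution on $P$ extends uniquely to $\mM$.

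If $P$ is a chart over $N$, it follows that framings by $U$ and by $(R,P)$ are the same. Hence $\mW\omega_{(R,P)}$ is the initial algebra $\mW\omega_U$ framed by $U$, whichever chart is used. If $N\to\mM(U)$ does not lift to $P$, then $\mW\omega_U$ still exists. Construct it first with $N$ replaced by $0$, divide by the closed $F$-invariant elements $\delta(n)$ for $n\in N$, and strictify.

The algebra $\mW\omega_U$ is functorial in $U$. Let $U'=\Spec R'\to U$ be \'etale, with the induced chart. A framing by $U'$ is a framing by $U$ together with an extension of $f$ to $R'$. By (D5),
\[ \mW\omega_{U'}=(\mW\omega_U)_f(R'). \]
Thus $U\mapsto\mW\omega_U$ is a sheaf on the affine \'etale $X$-schemes which admit a chart. These form a basis of $X_{\text{\'et}}$, so the sheaf extends uniquely. The universal framings supply $[\,\cdot\,]$ and $\delta$ on $\mM_X$.
\end{proof}

By (D5), the sheaves $\mW_n\omega^i_X:U\mapsto W_n(\mW\omega_U)^i$ are quasi-coherent over $W_n\mO_X$. The transition maps are surjective, so
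\begin{equation}\label{eq:Rlim}
\mW\omega_X=R\varprojlim\mW_n\omega_X.
\end{equation}
The universal property shows that absolute Frobenius acts on $\mW\omega_X^i$ by $p^iF$.

\section{Comparison theorems}\label{s:comparison}

To include the special fibres in Theorem \ref{C}, we allow $N$ to be any integral monoid. We assume that $X$ is, \'etale locally, the base change along some map $N_0\to N$ of a fine log scheme which is log smooth of Cartier type over $(k,N_0)$, with $N_0$ fine.

\subsection{Comparison with Frobenius lifts}\label{ss:lift}
By Kato's criterion \cite[3.5]{K1}, $X$ is covered by affines $U=\Spec R$ with a chart $P\oplus_{N_0}N$ such that $R$ is \'etale over $k\otimes_{\Z[N_0]}\Z[P]$. Here $P$ is fine, and the kernel of $N_0^{\gp}\to P^{\gp}$ and the torsion of its cokernel $L$ are finite of order prime to $p$.

Let $\tR$ be the $p$-completed \'etale lift of $R$ over $W\otimes_{\Z[N_0]}\Z[P]$. Each $\tR/p^n$ is log smooth and integral over $(W_n,N_0)$, hence flat \cite[4.5]{K1}. So $\tR$ is $p$-torsion free. The map $\sigma$ and multiplication by $p$ on $P$ induce a Frobenius lift $\varphi$ on $\tR$. The completed log de Rham complex
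\[ \omega_{\tR}=\tR\otimes\textstyle\bigwedge^*L,\qquad F=\varphi\otimes1, \]
is a Dieudonn\'e algebra, because pullback by $\varphi$ is $p^iF$ in degree $i$. The map $F:\omega_R\to H^*(\omega_R)$ is the Cartier isomorphism \cite[4.12]{K1}.

\begin{proposition}\label{lift}
We have $\mW\omega_U=(\omega_{\tR})^{\str}$. The map $\omega_{\tR}\to\mW\omega_U$ is a $p$-equivalence and induces an isomorphism $\omega_R\cong\mW_1\omega_U$. In particular $\mW\omega_U^0=W(R)$.
\end{proposition}

\begin{proof}
Let $(f,\delta)$ be a framing of $A$, and let $g:\tR\to A^0$ be the equivariant lift of $f$. By Lemma \ref{teich}, $g(m)=[m]$ for $m\in P$. The ring map $g\otimes\bigwedge\delta:\omega_{\tR}\to A$ commutes with $F$. It commutes with $d$ on $W$, $P$ and $L$, and hence everywhere by \'etaleness and $p$-completeness. Conversely, by (D4) and Lemma \ref{teich}, every map of Dieudonn\'e algebras $\omega_{\tR}\to A$ arises from a unique framing. This proves the first claim, and (D3) gives the second. The third follows from (D2), because the composite
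\[ \omega_R\longrightarrow\mW_1\omega_U\xrightarrow{\ F\ }H^*(\mW\omega_U/p)\cong H^*(\omega_R) \]
is the Cartier isomorphism.
\end{proof}

\subsection{Comparison with log crystalline cohomology}
Let $u_n$ be the projection from the log crystalline topos of $X/W_n(\uk)$ to $X_{\text{\'et}}$. We recall the Poincar\'e lemma for integral quasi-coherent log schemes \cite[\S\S1.4--1.8]{Be}. A log PD thickening $T$ of $U$ is \emph{PD-smooth} if every map to $U$ from an affine log scheme extends to a map to $T$ from any given PD thickening of the source. The log PD de Rham complex $\Omega_T$ then computes $Ru_{n*}\mO$ on $U$, naturally in $(U,T)$.

The lift $\Spec\tR/p^n$ is PD-smooth, and so is a product of PD-smooth thickenings. There is also a functorial PD-smooth thickening $T_U$. It is the PD envelope of $U$ in the affine space with one ordinary coordinate for each element of $R$ and one logarithmic coordinate for each element of $\mM(U)$.

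\begin{proposition}\label{cris}
There are natural isomorphisms $Ru_{n*}\mO\cong\mW_n\omega_X$, compatible with products, Frobenius and change of $n$. Locally they are given by $\omega_{\tR}/p^n\to\mW_n\omega_U$. Consequently $R\Gamma_{\text{log-cris}}(X/W(\uk))\cong R\Gamma(X,\mW\omega_X)$.
\end{proposition}

\begin{proof}
The map is the classical one of \cite[II.1]{Il} and \cite[4.19]{HK}. Sending the coordinates to their Teichm\"uller lifts gives a map of log PD thickenings $W_n(U)\to T_U$. The log derivation $(d,\delta)$ respects divided powers, since $\mW\omega_U$ is torsion free. We obtain maps of cdga's
\[ \Omega_{T_U}\longrightarrow\Omega_{W_n(U)}\longrightarrow\mW_n\omega_U. \]
They are compatible in $n$ and functorial in $U/\uk$, so they commute with Frobenius and define the global map.

On a given $U$ we may replace $T_U$ by any PD-smooth $T$ receiving a map from $W_n(U)$, by comparing both with $T_U\times T$. For $T=\Spec\tR/p^n$ we get $\omega_{\tR}/p^n\to\mW_n\omega_U$. This is a quasi-isomorphism by Proposition \ref{lift} and (D2). The last claim follows from \eqref{eq:Rlim}.
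\end{proof}

\subsection{Comparison with the constructions of Hyodo--Kato and Matsuue}
Now let $N=N_0$ be fine.

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Hyodo--Kato.} By definition $W_n^{\mathrm{HK}}\omega^i_X=R^iu_{n*}\mO$. As in \cite[III.1]{IR}, we use $F^n$. By (D2) and Proposition \ref{cris}, it gives natural isomorphisms of graded rings
\[ \mW_n\omega_X\xrightarrow{\ F^n\ }\mH^*(\mW\omega_X/p^n)\cong W_n^{\mathrm{HK}}\omega_X. \]
Locally, the operators of \cite[4.1, 4.2]{HK} are defined on the groups $H^i(E/p^n)$, with $E=\omega_{\tR}$, as follows. The differential is the Bockstein map, $F$ is reduction, and $V$ is multiplication by $p$. The restriction of $y\in H^i(E/p^{n+1})$ is the class $y'\in H^i(E/p^n)$ for which $p^iFy'=p^iy$ in $H^i(\eta_pE/p^n)$; in this formula $F$ is the operator of $E$.

These rules are natural in $E$, so by Proposition \ref{lift} we may take $E=\mW\omega_U$ instead. The four compatibilities are then the identities
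\begin{gather*}
dF^nx=p^nF^ndx,\qquad F^{n+1}x=F^n(Fx),\\
F^{n+1}Vx=pF^nx,\qquad p^iF(F^nx)=p^iF^{n+1}x.
\end{gather*}
Also $\delta(m)$ goes to the class of $\dlog m$. Now pass to the limit over $n$.

\emph{Matsuue.} The system $W_n\Lambda$ is the initial log $F$-$V$-procomplex of $(R,P)/\uk$. It is generated as a cdga by $W_n(R)$ and $\dlog P$. One has $W_1\Lambda=\omega_R$, and the kernel of $W_{n+1}\Lambda\to W_n\Lambda$ is $V^n\omega_R+dV^n\omega_R$ \cite[\S3]{Ma}. The system $\mW_n\omega_U$ is a log $F$-$V$-procomplex: the relations $FV=p$, $FdV=d$ and $V(xFy)=(Vx)y$ hold in any saturated algebra, and the remaining axioms are (D4), Lemma \ref{teich} and \eqref{eq:frame}. We get maps $\gamma_n:W_n\Lambda\to\mW_n\omega_U$. They glue, because they are prescribed on generators.

We show that $\gamma_n$ is bijective by induction, in the manner of \cite[\S4.4]{BLM}. The case $n=1$ is Proposition \ref{lift}. Suppose that $\gamma_n$ is bijective. On both sides the kernel of restriction is $V^n\omega_R+dV^n\omega_R$. So $\gamma_{n+1}$ is surjective, and an element of its kernel has the form $V^nx+dV^ny$ with $x,y\in\omega_R$.

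Lift $x,y$ to $\tilde x,\tilde y\in\mW\omega_U$. After changing the lifts by elements of $V\mW\omega_U$, we have $V^n\tilde x+dV^n\tilde y=0$. Applying $F^n$ gives $d\tilde y=-p^n\tilde x$. By (D2), $\tilde y=F^n\tilde z$ for some $\tilde z$, and then $\tilde x=-F^nd\tilde z$. Choose $z\in W_{n+1}\Lambda$ mapping to the class of $\tilde z$. Since $\gamma_1$ is injective, $y=F^nz$ and $x=-F^ndz$. Finally $V^nF^n$ is multiplication by $V^n(1)=p^n$, so
\[ V^nx+dV^ny=-p^ndz+d(p^nz)=0.\qedhere \]
\end{proof}

\section{$\Ainf$-cohomology theory}\label{s:Ainf}

From now on $k$, $C$ and $N$ are as in Theorem \ref{C}, and $R$ denotes an $\mO_C$-algebra. Let $\fm$ and $\fm^\flat$ be the maximal ideals of $\mO_C$ and $\mO_C^\flat$. Fix $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in\mO_C^\flat$, use it to identify $\Z_p(1)$ with $\Z_p$, and put $q=[\epsilon]$ and $\mu=q-1$. Note that $\vartheta(q)=1$.

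\subsection{Semistable coordinates and log structures}\label{ss:setup}
Call an affine $\Spf R$ \emph{small} if it admits an \'etale map $\square$ to a finite product, indexed by $1\le h\le s$, of formal schemes
\[ \Spf\mO_C\langle T_{h,0},\dots,T_{h,r_h},T_{h,r_h+1}^{\pm1},\dots,T_{h,d_h}^{\pm1}\rangle/(T_{h,0}\cdots T_{h,r_h}-\varpi_h), \]
with $\varpi_h\in\fm\setminus\{0\}$. We include in $\square$ a choice of compatible $p$-power roots $\varpi_h^\flat$. A formal scheme $\fX$ is \emph{generalized semistable} if it has an \'etale cover by small affines.

Let $P=\bigoplus_h(\N^{r_h+1}\oplus\Z^{d_h-r_h})$ be the monoid of monomials. Map $N_0=\N^s$ to $P$ by the products $T_{h,0}\cdots T_{h,r_h}$, and to $N$ by the $\varpi_h$. Write $t_1,\dots,t_d$ for the variables $T_{h,i}$ with $i\ge1$. They form a basis of $L=P^{\gp}/N_0^{\gp}$.

We give $\fX$ the divisorial log structure $\mO\cap\mO[1/p]^\times$. On $\Spf R$ it has the chart $P\oplus_{N_0}N$. This is Kato's description of a regular log structure \cite[11.6]{K2}, applied to a model over a discrete valuation ring as in \cite[\S1.6]{CK}. The special fibre $\fX_k$ therefore satisfies the assumption of Section \ref{s:comparison}.

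\subsection{The d\'ecalage operator}
For a $\mu$-torsion free complex $K$ of $\Ainf$-modules, put
\[ (\eta K)^i=\{x\in K^i: dx\in\mu K^{i+1}\},\qquad\partial=d/\mu. \]
Multiplication by $\mu^i$ in degree $i$ identifies $\eta K$ with the usual $\eta_\mu K$. By \cite[\S6]{BMS}, we have $H^i(\eta K)\cong H^i(K)/H^i(K)[\mu]$, the derived functor $L\eta_\mu$ commutes with sheafification, and the projection
\begin{equation}\label{eq:bock}
\eta K/\mu\longrightarrow\big(H^*(K/\mu),\beta\big)
\end{equation}
is a quasi-isomorphism, where $\beta$ is the Bockstein map.

As in \cite{BMS}, let $\AAinf$ be the derived $p$-completion of $W(\widehat\mO^{+\flat})$ on the pro-\'etale site of the generic fibre, and let $\nu$ be the projection from that site to $\fX_{\text{\'et}}$. Then $A\Omega_\fX=L\eta_\mu R\nu_*\AAinf$ and $R\Gamma_{\Ainf}(\fX)=R\Gamma(\fX,A\Omega_\fX)$.

The next argument is due to Bhatt \cite[6.14]{Bh}; see also \cite[3.18]{CK}.

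\begin{lemma}\label{eta}
Let $K\to K'$ be a map in $D(\Ainf)$ with cone $Z$. Suppose that $\mu H^*(Z)=0$ and that $H^*(K/\mu)\to H^*(K'/\mu)$ is injective, the quotients being derived. Then $L\eta_\mu K\to L\eta_\mu K'$ is an isomorphism.
\end{lemma}

\begin{proof}
The Bockstein complexes of $K$, $K'$ and $Z$ form a short exact sequence. The last is acyclic, since $L\eta_\mu Z=0$. By \eqref{eq:bock}, $\mu$ acts invertibly on the cone $Z'$ of $L\eta_\mu K\to L\eta_\mu K'$. Hence $Z'=Z'[1/\mu]=Z[1/\mu]=0$.
\end{proof}

\subsection{Local perfectoid covers and group cohomology}
Let $\Spf R$ be small, with generic fibre $Y$, and put $M_R=R\cap R[1/p]^\times$. For $m\in M_R$, the compatible systems $m^\flat$ of $p$-power roots of $m$ form a pro-finite-\'etale $\Z_p$-torsor over $Y$. Let $\widetilde Y$ be the product of all these torsors. Its group is $G=\Z_p^{M_R}$, and the projections $c_m:G\to\Z_p$ satisfy $\gamma(m^\flat)=\epsilon^{c_m(\gamma)}m^\flat$. Given $\square$, let $Y_\infty$ be the product of the torsors for $t_1,\dots,t_d$ alone. Its group is $\Delta=\Z_p^d$, with basis $\gamma_1,\dots,\gamma_d$.

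We recall the standard description of $Y_\infty$ (cf.\ \cite[\S3]{CK}). Map $N_0[1/p]$ to $\Ainf$ by the $[\varpi_h^\flat]$. Let $B$ be the completed \'etale lift of $R$ over $\Ainf\otimes_{\Z[N_0]}\Z[P]$, along $\theta:\Ainf\to\mO_C$. Let $B_\infty$ be the completed base change of $B$ to
\[ \Ainf\otimes_{\Z[N_0[1/p]]}\Z[P[1/p]]. \]
Both completions are $(p,\mu)$-adic. The displayed ring is graded by $a\in L[1/p]=\Z[1/p]^d$. Each graded piece is free of rank one, spanned by the monomial in which, for every $h$, one of $T_{h,0},\dots,T_{h,r_h}$ has exponent zero.

It follows that $B_\infty$ is $p$-torsion free and that $B_\infty/p$ is flat over $\mO_C^\flat$. It is also perfect, since \'etale maps have invertible relative Frobenius. So $B_\infty=W(R_\infty^\flat)$ for the perfectoid ring $R_\infty=B_\infty/\ker\theta$. This ring is the completed union of the rings obtained from $R$ by passing from $N_0,P$ to $p^{-n}N_0,p^{-n}P$. These are flat with reduced special fibre, so they are the rings of power-bounded functions on the layers of $Y_\infty$. Thus $Y_\infty$ is affinoid perfectoid with $\widehat\mO^+(Y_\infty)=R_\infty$.

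The element $\gamma_j$ acts on monomials of degree $a$ by $q^{a_j}$. By \'etaleness, $\Delta$ and $\varphi$ preserve $B$, and $\Delta$ acts trivially on $B/\mu$. Grouping the degrees modulo $L$ gives
\[ B_\infty=\widehat{\bigoplus}_{\chi\in L[1/p]/L}B_\chi,\qquad B_0=B. \]
On $B_\chi/\mu$, the element $\gamma_j$ acts by the scalar $q^{a_j}$, for any $a\in\chi$.

The cover $\widetilde Y\to Y_\infty$ is pro-finite-\'etale, so $\widetilde Y$ is affinoid perfectoid too \cite[4.6]{Sc}. Put $S=\widehat\mO^+(\widetilde Y)$, and form the continuous cochain complexes
\[ K^\square=C^*(\Delta,B),\qquad K_\infty=C^*(\Delta,B_\infty),\qquad K_R=C^*(G,W(S^\flat)). \]
They are dg rings under cup product, with a Frobenius $\varphi$. The last is a functor of $R$ and involves no coordinates. Since $K_\infty$ and $K_R$ are the \v{C}ech complexes of the two covers, there are $\varphi$-equivariant maps
\begin{equation}\label{eq:chain}
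K^\square\longrightarrow K_\infty\longrightarrow K_R\longrightarrow R\Gamma(Y_{\text{pro\'et}},\AAinf).
\end{equation}
By almost purity (\cite[4.10, 6.5]{Sc}, \cite[5.6]{BMS}), the maps among the last three terms have cones whose cohomology is killed by $[t]$ for every $t\in\fm^\flat$.

For $s=1$ the following lemma is contained in \cite[\S3]{CK}. The proof of (1) follows \cite[\S9]{BMS}.

\begin{lemma}\label{local}
(1) The cohomology of $K_\infty/K^\square$ is killed by $\mu$.

(2) No nonzero element of $H^*(K_\infty/\mu)$ is killed by $[\fm^\flat]$.
\end{lemma}

\begin{proof}
We compute with Koszul complexes on the $\gamma_j-1$ \cite[7.3]{BMS}.

(1) Let $a\in\chi\ne0$, and choose $j$ with $a_j\notin\Z$. Then $\mu=(q^{a_j}-1)b$ with $b$ topologically nilpotent. On $B_\chi$ we can write
\[ \gamma_j-1=(q^{a_j}-1)+\mu\psi=(q^{a_j}-1)(1+b\psi), \]
where $\psi$ is $\Ainf$-linear and commutes with $\Delta$. Hence $\mu=(\gamma_j-1)\,b\,(1+b\psi)^{-1}$ is null-homotopic on the Koszul complex of $B_\chi$. Take the completed sum of these homotopies.

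(2) Put $\Lambda=\Ainf/(p,\mu)$. We claim that $B_\chi/(p,\mu)$ is a free $\Lambda$-module. Let $p^u$ be the order of $\chi$. The \'etale algebra $B/(p,\mu)$ descends to an \'etale algebra over $\Lambda_0\otimes_{\Z[N_0]}\Z[P]$, for some finitely generated $k$-subalgebra $\Lambda_0\subset\Lambda$ containing the $(\varpi_h^\flat)^{1/p^u}$. Tensor it with the $\chi$-part of $\Lambda_0\otimes_{\Z[p^{-u}N_0]}\Z[p^{-u}P]$. This gives a flat $\Lambda_0$-module whose base change to $\Lambda$ is $B_\chi/(p,\mu)$. The maximal ideal of $\Lambda$ consists of nilpotents, so $\Lambda_0$ is Artinian local. Flat $\Lambda_0$-modules are therefore free, and the claim follows.

The module $B_\infty/\mu$ is $p$-torsion free and $p$-complete. Lifting bases, we see that it is a $p$-completed sum of copies of $\Ainf/\mu$, on each of which the $\gamma_j$ act by scalars $q^{a_j}$. Let $p^u$ be the order of $a$ modulo $L$, and put $\mu_u=q^{1/p^u}-1$. In $\Ainf/\mu$, all the $q^{a_j}-1$ are multiples of $\mu_u$, and one is a unit multiple if $u>0$. So the Koszul complex of such a copy has zero differential if $u=0$, and is otherwise a sum of shifts of
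\[ \Ainf/\mu\xrightarrow{\ \mu_u\ }\Ainf/\mu. \]
In both cases its cohomology is free over $\Ainf/\mu_u$, and in particular $p$-torsion free. Hence $H^*(K_\infty/\mu)$ is a $p$-completed sum of modules $\Ainf/\mu_u$.

Suppose that a nonzero element of this sum is killed by $[\fm^\flat]$. Divide it by the largest possible power of $p$ and reduce modulo $p$. We get a nonzero element of some $\mO_C^\flat/(\epsilon^{1/p^u}-1)$ killed by $\fm^\flat$. This is impossible, since the value group is dense.
\end{proof}

\begin{proposition}\label{model}
The functor $L\eta_\mu$ turns all the maps in \eqref{eq:chain} into isomorphisms. Hence $A\Omega_\fX$ is the sheafification of $R\mapsto\eta K_R$, with Frobenius given by $(\varphi(\mu)/\mu)^i\varphi$ in degree $i$.
\end{proposition}

\begin{proof}
The first map is a split injection, so Lemmas \ref{local}(1) and \ref{eta} apply to it. Let $K'$ be either of the last two terms, and let $Z$ be the cone of $K_\infty\to K'$. The kernel of $H^*(K_\infty/\mu)\to H^*(K'/\mu)$ is a quotient of $H^{*-1}(Z/\mu)$. It is therefore killed by $[\fm^\flat]$, and it vanishes by Lemma \ref{local}(2).

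An element of $H^i(Z)$ defines a map $\Ainf/([\fm^\flat])\to H^i(Z)$. The target is derived $p$-complete, so the map factors through the derived $p$-completion of the source. The source is $p$-torsion free with reduction $k$, so this completion is $W$, where $\mu=0$. Thus $\mu H^*(Z)=0$, and Lemma \ref{eta} applies again. The last assertion follows because small affines form a basis and $L\eta_\mu$ commutes with sheafification.
\end{proof}

\section{The log crystalline specialization}\label{s:specialization}

\subsection{The Dieudonn\'e algebra structure}
Let $K$ be $K^\square$ or $K_R$. The ring endomorphism $\varphi$ preserves $\eta K$ and satisfies $\partial\varphi=(\varphi(\mu)/\mu)\,\varphi\partial$. We have $\vartheta(\varphi(\mu)/\mu)=p$, so
\[ E(K)=\varprojlim_n\,\eta K\otimes_{\Ainf}W_n,\qquad F=\varphi\otimes\sigma, \]
is both a dg ring and a Dieudonn\'e complex.

\begin{lemma}\label{flat}
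$E(K)$ is $p$-torsion free, and $E(K)/p^n=\eta K\Lot_{\Ainf}W_n$.
\end{lemma}

\begin{proof}
Each $K^i$ is a direct summand of the Witt vectors of a perfect, torsion free $\mO_C^\flat$-algebra. So $K^i$ and $K^i/\mu$ are $p$-torsion free. The module $K^i/(\eta K)^i$ embeds in $K^{i+1}/\mu$, so it is $p$-torsion free too. Hence $(\eta K)^i/p$ embeds in $K^i/p$. It is therefore torsion free, and so flat, over the valuation ring $\mO_C^\flat$.

It follows that $(\eta K)^i\Lot_{\Ainf}W_n$ is a flat $W_n$-module in degree $0$. Finally,
\begin{equation}\label{eq:colim}
k=\varinjlim_{0\ne t\in\fm^\flat}\Ainf/(p,[t])
\end{equation}
has Tor-dimension at most $2$ over $\Ainf$. So the derived tensor product of $\eta K$ with $W_n$ may be computed termwise.
\end{proof}

The $p$-completion of $B\otimes_{\Ainf}W$ is the Frobenius lift of $R_k$ constructed in \S\ref{ss:lift}. We denote it by $\tR$, and we write $\mW\omega_{R_k}$ for the sections of $\mW\omega_{\fX_k}$ on $\Spec R_k$.

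\begin{proposition}\label{zigzag}
There are $p$-equivalences of dg $W$-algebras, commuting with $F$,
\[ \omega_{\tR}\longleftarrow E(K^\square)\longrightarrow E(K_R). \]
The first is the identity of $\tR$ in degree $0$ and sends $c_{t_j}$ to $\dlog t_j$.
\end{proposition}

\begin{proof}
The second map is a $p$-equivalence by Proposition \ref{model} and Lemma \ref{flat}. Since $\Delta$ acts trivially on $B/\mu$, we have $(\eta K^\square)^0=B$ and an isomorphism of graded rings
\[ H^*(K^\square/\mu)=B/\mu\otimes\textstyle\bigwedge^*L, \]
under which $c_{t_j}$ corresponds to $t_j\in L$. Frobenius acts by $\varphi\otimes1$. The Bockstein map is an $\Ainf$-linear derivation, and it kills the $c_{t_j}$ because they are cocycles in $K^\square$. By the binomial series,
\begin{equation}\label{eq:binom}
(q^c-1)/\mu\equiv c\pmod\mu\qquad(c\in\Z_p).
\end{equation}
So $\beta$ sends a monomial $x$ of degree $a\in L$ to $x\otimes a$. By \'etaleness, $\beta$ is the log de Rham differential of $B/\mu$.

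The projection $\eta K^\square\to H^*(K^\square/\mu)$ therefore specializes to a map $E(K^\square)\to\omega_{\tR}$ of the required form. It is a $p$-equivalence, since Lemma \ref{flat} and \eqref{eq:bock} give
\[ E(K^\square)/p\simeq(\eta K^\square/\mu)\Lot_{\Ainf/\mu}k\simeq\big(B/\mu\otimes\textstyle\bigwedge^*L\big)\Lot_{\Ainf/\mu}k=\omega_{R_k}. \]
The last equality holds because $B/\mu$ is $p$-torsion free and $B/(p,\mu)$ is flat over $\Ainf/(p,\mu)$.
\end{proof}

Put $A_R=E(K_R)^{\str}$. This is a functor of $R$, with a natural map $\iota:\eta K_R\to A_R$. By (D3) and Propositions \ref{lift} and \ref{zigzag}, the map $E(K_R)\to A_R$ is a $p$-equivalence, and the coordinates give an isomorphism of dg $W$-algebras
\[ \tau^\square:\mW\omega_{R_k}\xrightarrow{\ \sim\ }A_R \]
which commutes with $F$. In particular $A_R$ is a strict Dieudonn\'e algebra. The map $\tau^\square$ is natural for \'etale maps $R\to R'$, when $R'$ has the induced coordinates.

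\subsection{Independence of coordinates}

\begin{lemma}\label{kummer}
The map $\iota$ factors through $H^*(K_R/\mu)$. The map $m\mapsto\iota(c_m)$ is additive on $M_R$ and zero on $N$, and $d\,\iota[m^\flat]=\iota[m^\flat]\cdot\iota(c_m)$.
\end{lemma}

\begin{proof}
Let $y\in K_R$. Since $\vartheta(\varphi^n(\mu)/\mu)=p^n$, we have $F^n\iota(\mu y)=p^n\iota(\mu\varphi^ny)$. Thus $\iota(\mu y)\in V^nA_R$ for all $n$, and $\iota(\mu y)=0$. So $\iota$ also kills $dy=\partial(\mu y)$. This proves the first claim.

Two systems of roots of the same element differ by $\epsilon^b$ for a continuous function $b:|\widetilde Y|\to\Z_p$. Their Kummer cocycles then differ by the coboundary of $b\in W(S^\flat)$. Comparing $(mm')^\flat$ with $m^\flat m'^\flat$ gives additivity. For $m\in N$, comparing $m^\flat$ with a system of roots in $\mO_C$ gives $\iota(c_m)=0$. Finally $(\gamma-1)[m^\flat]=(q^{c_m(\gamma)}-1)[m^\flat]$. By \eqref{eq:binom}, $[m^\flat]$ lies in $(\eta K_R)^0$ and $\beta[m^\flat]=[m^\flat]c_m$.
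\end{proof}

\begin{proposition}\label{indep}
The map $\tau=\tau^\square$ does not depend on $\square$. For $m\in M_R$ it satisfies $\tau[m]=\iota[m^\flat]$ and $\tau\delta(m)=\iota(c_m)$.
\end{proposition}

\begin{proof}
\emph{Degree zero.} The ring $S_k=S/\fm S=S^\flat/\fm^\flat S^\flat$ is perfect, so $W(S_k)$ is a strict Dieudonn\'e algebra in degree $0$. The projection $\eta K_R\to W(S^\flat)\to W(S_k)$ induces a map $\pi:A_R\to W(S_k)$, defined without coordinates.

The natural map $j:R_k\to S_k$ is injective. Indeed, suppose that $x\in R$ lies in $\varpi S$ with $\varpi\in\fm\setminus\{0\}$. Then $x/\varpi$ is bounded by $1$ on $\widetilde Y$, and hence on $Y$. Since $R_k$ is reduced, $x/\varpi\in R$.

The ring map $\pi\tau^\square:W(R_k)\to W(S_k)$ commutes with $F$. Its composite with $B\to\tR\to W(R_k)$ is the natural map $B\to W(S^\flat)\to W(S_k)$, so it lifts $j$. By (D4), $\pi\tau^\square=W(j)$. As $\tau^\square$ is bijective, $\pi$ is injective on $A_R^0$. Therefore the equation $\pi\tau^\square=W(j)$ determines $\tau^\square$ in degree $0$. It also gives $\tau^\square[m]=\iota[m^\flat]$, because $m$ and $m^\flat$ have the same image in $S_k$.

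\emph{Logarithmic forms.} The equation $\delta(m)=(\tau^\square)^{-1}\iota(c_m)$ is additive in $m$, and it can be checked \'etale locally since $\mW\omega$ is a sheaf. Locally $m$ is the product of a unit, an element of $N$ and a monomial. For a unit, both sides equal $[m]^{-1}d[m]$, by Lemma \ref{kummer} and the first step. On $N$ both sides vanish. For the $t_j$ the equation is part of Proposition \ref{zigzag}. For $T_{h,0}$ it then follows from $T_{h,0}\cdots T_{h,r_h}=\varpi_h$.

A map of strict Dieudonn\'e algebras out of $\mW\omega_{R_k}$ is determined by its values in degree $0$ and on $\delta(m)$, for $m$ in any one chart. Hence all choices of coordinates give the same map.
\end{proof}

\subsection{The log crystalline comparison}

\begin{proof}[Proof of Theorem \ref{C}]
Every map of small affines in $\fX_{\text{\'et}}$ is \'etale. Using induced coordinates and Proposition \ref{indep}, we see that $\tau$ is natural. We obtain a map of presheaves of dg $\Ainf$-algebras
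\[ \tau^{-1}\iota:\eta K_R\longrightarrow\mW\omega_{R_k}, \]
which by Lemma \ref{kummer} factors through the map \eqref{eq:intro}. In degree $i$ it carries $(\varphi(\mu)/\mu)^i\varphi$ to $p^iF$, so it respects Frobenius. By Lemma \ref{flat}, the $p$-equivalence $E(K_R)\to A_R$ and (D2), it induces compatible quasi-isomorphisms
\[ \eta K_R\Lot_{\Ainf}W_n\xrightarrow{\ \sim\ }\mW_n\omega_{R_k}. \]
Sheafify and apply $R\varprojlim_n$. Proposition \ref{model} and \eqref{eq:Rlim} give the first isomorphism.

Now let $\fX$ be quasi-compact and quasi-separated. Then $R\Gamma(\fX,-)$ commutes with filtered colimits that are uniformly bounded below. By \eqref{eq:colim}, $k$ is a filtered colimit of perfect $\Ainf$-modules of projective dimension $2$. Hence
\[ R\Gamma(\fX,A\Omega_\fX)\hLot_{\Ainf}W\longrightarrow R\Gamma\big(\fX,A\Omega_\fX\hLot_{\Ainf}W\big) \]
is an isomorphism modulo $p$. Both sides are derived $p$-complete, so it is an isomorphism. The target is $R\Gamma(\fX_k,\mW\omega_{\fX_k})$, which is log crystalline cohomology by Proposition \ref{cris}.
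\end{proof}

\end{document}
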